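\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\gr}{\operatorname{gr}}

\title{$\mathcal{W}_n$-algebras, Powers of the Dedekind $\eta$-function and
Denominator Formulas for Minimal Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Milas attached to each series of Virasoro minimal models an identity for a power
of the Dedekind $\eta$-function. We extend his theorem to every rank. For
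$n\geq 2$ and coprime $s,t\geq n$, we show that a determinant of theta series
attached to the $k$ irreducible modules of the $\mathcal{W}_n(s,t)$ minimal model
is a non-zero multiple of $\eta^{k(n-1)(2st-ns-nt)/n}$. The case $n=2$ is Milas's
formula, which includes Euler's pentagonal number theorem and a family of
specialized Macdonald identities. In higher rank the derivatives in the Wronskian
are replaced by insertions of symmetric polynomials. The main step is to compute
the Hilbert function of the Kac table of the model, viewed as a finite set of points.
\end{abstract}

\section{Introduction}

Macdonald's identities for affine root systems \cite{Mac}, \cite{Dy}, \cite{Ka}
express certain powers of
$$\eta(\tau)=q^{1/24}\prod_{i\geq 1}(1-q^i)$$
as sums over lattices. Milas \cite{Mi} found that the Virasoro algebra is another
source of such formulas. Let $2\leq s<t$ be coprime. The corresponding minimal
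model has $k=(s-1)(t-1)/2$ irreducible characters, each of which is a theta series
divided by $\eta$. By \cite[Theorems 7.1 and 7.2]{Mi}, the Wronskian of these $k$
theta series is a non-zero multiple of
$$\eta(\tau)^{2k^2-k}.$$
For $(s,t)=(2,3)$ this ``denominator formula'' is Euler's pentagonal number
theorem. For $s=2$ and $k\geq 2$ it is a specialized Macdonald identity of type
$A^{(2)}_{2k}$ \cite[Theorem 1.1]{Mi}.

Wronskians of this kind have been studied in several directions since then.
Milas, Mortenson and Ono \cite{MMO} investigated their arithmetic for $s=2$, and
Mason \cite{Mas} developed a general theory for vector-valued modular forms.
Bartlett and Warnaar \cite{BW} deformed many of Macdonald's $\eta$-function
identities into character formulas. Chern, Tran and Wakhare \cite{CTW} recently
used those formulas to write tadpole Nahm sums as Wronskians. The explicit
Wronskian evaluations in \cite{Mi}, \cite{MMO} and \cite{CTW} all concern theta
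series of lattices of rank one.

The Virasoro algebra is the case $n=2$ of the principal $W$-algebra
$\mathcal{W}_n$ of $\mathfrak{sl}_n$, which has a minimal model for every coprime
pair $s,t\geq n$ \cite{FKW}, \cite{Ar}. This raises a question.

\medskip
\noindent{\em Does every $\mathcal{W}_n$ minimal model have a denominator formula?}
\medskip

For $n\geq 3$ the Wronskian is not the right determinant. Conjugate modules have
equal characters, and even after repetitions are removed the Wronskian need not be
a power of $\eta$ (see Section \ref{sec:ex}). We show that the answer is
nevertheless yes.

Let $\h=\{v\in\mathbb{R}^n: \sum v_i=0\}$ with its usual inner product, let
$Q=\h\cap\Z^n$ be the root lattice, and let $P$ be its dual. Put
$$\mathcal{A}_s=\{\lambda\in P:\ \lambda_1>\dots>\lambda_n>\lambda_1-s\}.$$
The {\em Kac table} $\Xi$ is the set of $S_n$-orbits of the vectors $t\lambda-s\mu$
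with $(\lambda,\mu)\in\mathcal{A}_s\times\mathcal{A}_t$. It has
$$k=\frac1n\binom{s-1}{n-1}\binom{t-1}{n-1}$$
elements (Lemma \ref{table}). Choose representatives
$\xi_i=t\lambda^{(i)}-s\mu^{(i)}$, $1\leq i\leq k$. For $\gamma\in P$ set
$$\chi_i(\gamma)=\begin{cases}
\epsilon(w) & \text{if }\gamma\equiv t\lambda^{(i)}-s\,w\mu^{(i)} \pmod{stQ}
\text{ with } w\in S_n,\\
0 & \text{otherwise,}\end{cases}$$
where $\epsilon$ is the sign character. The permutation $w$ is unique when it
exists. Finally, let
\begin{gather}
E=\frac{k(n-1)\big(2st-n(s+t)\big)}{n},\qquad D=\frac{E-k(n-1)}{2},\label{ED}\\
H(T)=\frac{1}{[n]}\qb{t-1}{n-1}\sum_{i=0}^{s-n}T^{\,i(t-n+1)}\qb{i+n-2}{n-2}.\label{H}
\end{gather}
Here $[n]=1+T+\dots+T^{n-1}$, and the other brackets are Gaussian binomial
coefficients in $T$. For polynomials $\mathbf f=(f_1,\dots,f_k)$ on $\h$, write
$V_{\mathbf f}(\gamma_1,\dots,\gamma_k)=\det\big(f_j(\gamma_i)\big)$.

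\begin{theorem}[$\mathcal{W}_n(s,t)$-denominator formula]\label{main}
Let $n\geq2$ and let $s,t\geq n$ be coprime.
\begin{itemize}
\item[(i)] Let $f_1,\dots,f_k$ be homogeneous symmetric polynomials on $\h$ with
$\sum_j\deg f_j=D$, and let $V=V_{\mathbf f}$. Then
\begin{equation}\label{denom}
V(\xi_1,\dots,\xi_k)\,\eta(\tau)^{E}
=\sum_{\gamma_1,\dots,\gamma_k\in P}\Big(\prod_{i=1}^k\chi_i(\gamma_i)\Big)
V(\gamma_1,\dots,\gamma_k)\,q^{\sum_i|\gamma_i|^2/2st}.
\end{equation}
If instead $\sum_j\deg f_j<D$, the sum on the right is zero.
\item[(ii)] There are monomials $f_1,\dots,f_k$ in the elementary symmetric
polynomials $e_2,\dots,e_n$ such that
$$\sum_jT^{\deg f_j}=H(T),\qquad \sum_j\deg f_j=D,\qquad
V_{\mathbf f}(\xi_1,\dots,\xi_k)\neq0.$$
\item[(iii)] Formula \eqref{denom} also holds for the explicit polynomial
\begin{equation}\label{canon}
V(\gamma_1,\dots,\gamma_k)=\sum_{\sigma\in S_k}\ \sum_{w_1,\dots,w_k\in S_n}
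\epsilon(\sigma)\Big(\sum_{i=1}^k(w_i\xi_{\sigma(i)},\gamma_i)\Big)^{D},
\end{equation}
and for this polynomial $V(\xi_1,\dots,\xi_k)>0$.
\end{itemize}
\end{theorem}

For $n=2$ we have $E=2k^2-k$ and $H(T)=1+T^2+\dots+T^{2k-2}$. Then
$f_j=e_2^{j-1}$, $V_{\mathbf f}$ is a Vandermonde determinant, and \eqref{denom}
is \cite[Theorem 7.2]{Mi}. To our knowledge the formula for general $n$ has not
appeared before.

The proof has three steps.
\begin{itemize}
\item We compute $\sum_i|\xi_i|^2$ and combine it with modular invariance. This
gives (i). The argument follows the one used for Wronskians in \cite{Mi} and
\cite{Mas}.
\item We show that every function on $\Xi$ can be interpolated by symmetric
polynomials whose degrees are given by $H(T)$. This gives (ii), without which
\eqref{denom} could read $0=0$. For $n=2$ it is interpolation on a line. For
$n\geq3$ it is the main part of the paper, and we prove it using a complex built
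from deformed Newton sums.
\item We pass to the polynomial \eqref{canon} by the Cauchy--Binet formula.
\end{itemize}

Throughout, $\tau$ lies in the upper half-plane $\mathbb{H}$ and
$q=e^{2\pi\ii\tau}$. The integers $n,s,t$ are as in Theorem \ref{main}, and
$v_1,\dots,v_n$ are the coordinates on $\h$.

\section{Determinants}

For a symmetric polynomial $f$ on $\h$, let
$$\Theta_i[f]=\sum_{\gamma\in P}\chi_i(\gamma)f(\gamma)\,q^{|\gamma|^2/2st}.$$
A determinant is linear in each row, so the right side of \eqref{denom} for
$V=V_{\mathbf f}$ equals
\begin{equation}\label{det}
\det\big(\Theta_i[f_j]\big)_{1\leq i,j\leq k}.
\end{equation}
Since $e_2(\gamma)=-|\gamma|^2/2$, we have
$\Theta_i[e_2f]=-st\,q\frac{d}{dq}\Theta_i[f]$. Thus \eqref{det} is a multiple of
a Wronskian when $f_j=e_2^{j-1}$.

We recall some standard facts about interpolation. Let $R$ be a positively graded
polynomial ring over $\C$, and let $\Omega$ be a finite set of points of
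$\operatorname{Spec}R$, with ideal $I(\Omega)$. The top-degree components of the
elements of $I(\Omega)$ span a homogeneous ideal $\gr I(\Omega)$. Let
$H_\Omega(T)$ be the Hilbert series of $R/\gr I(\Omega)$. This is also the Hilbert
series of the graded space associated with the degree filtration of
$R/I(\Omega)$, so
$$\dim R/\gr I(\Omega)=|\Omega|.$$
Homogeneous elements which form a basis of $R/\gr I(\Omega)$ span $R/I(\Omega)$,
by induction on the degree. They therefore restrict to a basis of the functions on
$\Omega$. We regard $\Xi$ as a set of points of the spectrum of
$\C[\h]^{S_n}=\C[e_2,\dots,e_n]$, and obtain the following.

\begin{lemma}\label{basis}
There are monomials $f_1,\dots,f_k$ in $e_2,\dots,e_n$ with
$\sum_jT^{\deg f_j}=H_\Xi(T)$ and $V_{\mathbf f}(\xi_1,\dots,\xi_k)\neq0$.
\end{lemma}

\section{The $\mathcal{W}_n$ minimal models}

The irreducible modules of the $\mathcal{W}_n(s,t)$ minimal model are indexed by
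$\Xi$, and their characters are $\Theta_i[1]/\eta^{n-1}$ \cite{FKW}, \cite{Ar}.
This explains our terminology, but the proofs use only the elementary facts below.

Let $S_{n-1}$ permute $v_1,\dots,v_{n-1}$, and let $\Xi'$ be the set of
$S_{n-1}$-orbits contained in the orbits of $\Xi$. We describe an $S_{n-1}$-orbit
by the unordered values of $x_l=v_l-v_n$, $1\leq l\leq n-1$. Let
$c(v)=(v_n,v_1,\dots,v_{n-1})$, and let $\omega\in P$ be the projection of
$(1,0,\dots,0)$ to $\h$. The map
\begin{equation}\label{rot}
(\lambda,\mu)\mapsto(c\lambda+s\omega,\ c\mu+t\omega)
\end{equation}
preserves $\mathcal{A}_s\times\mathcal{A}_t$. We call it the {\em rotation}.

\begin{lemma}\label{table}
Each $\xi_i$ has distinct coordinates, and its orbit comes from exactly $n$ pairs
$(\lambda,\mu)$, which are the successive rotations of one pair. The points of
$\Xi'$ are the sets
\begin{equation}\label{chain}
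\{ti_l-sj_l:\ 1\leq l\leq n-1\},\qquad
\begin{array}{l}0<i_1<\dots<i_{n-1}<s,\\ 0<j_1<\dots<j_{n-1}<t,\end{array}
\end{equation}
and different integer sequences give different sets. In particular $|\Xi'|=nk$
and $|\Xi|=k$.
\end{lemma}

\begin{proof}
Setting $i_l=\lambda_{n-l}-\lambda_n$ and $j_l=\mu_{n-l}-\mu_n$ identifies
$\mathcal{A}_s\times\mathcal{A}_t$ with the pairs of sequences in \eqref{chain}.
The $S_{n-1}$-orbit of $t\lambda-s\mu$ is then the set \eqref{chain}. As $s$ and
$t$ are coprime, the numbers $ti-sj$ with $0<i<s$ and $0<j<t$ are distinct and
non-zero. So the coordinates of $t\lambda-s\mu$ are distinct, and its
$S_{n-1}$-orbit determines $(\lambda,\mu)$. The rotation replaces $t\lambda-s\mu$
by $c(t\lambda-s\mu)$. Its powers therefore produce all $n$ of the
$S_{n-1}$-orbits in the $S_n$-orbit of $t\lambda-s\mu$.
\end{proof}

The number $k$ is a rational Narayana number. It occurs, with the same lattice
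path count, in the work of Moyano-Fern\'andez and Uliczka \cite{MU} on semimodules
over the semigroup generated by $s$ and $t$.

\begin{lemma}\label{lowest}
We have $\chi_i(\xi_i)=1$. If $\chi_i(\gamma)\neq0$ and $\gamma\neq\xi_i$, then
$(|\gamma|^2-|\xi_i|^2)/2st$ is a positive integer.
\end{lemma}

\begin{proof}
Write $\xi_i=t\lambda-s\mu$ and $\gamma=t\lambda-sw\mu+st\alpha$ with
$\alpha\in Q$. Then
$$\frac{|\gamma|^2-|\xi_i|^2}{2st}
=(\lambda,\mu-w\mu)+(t\lambda-sw\mu,\alpha)+\frac{st}{2}|\alpha|^2\in\Z.$$
Also $\gamma/st=\lambda/s-\hat w(\mu/t)$ for an element $\hat w$ of the affine
Weyl group $S_n\ltimes Q$. Both $\lambda/s$ and $\mu/t$ lie in the open
fundamental alcove. If $\hat w\neq1$, a reflecting hyperplane separates
$\lambda/s$ from $\hat w(\mu/t)$, and reflecting the second point strictly
decreases their distance. The minimum of the distance over the discrete orbit of
$\mu/t$ is therefore attained only at $\hat w=1$.
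\end{proof}

\section{Modular invariance}

For $\gamma\in P/stQ$ and $\zeta\in\h_\C$, put
$$\theta_\gamma(\tau,\zeta)=\sum_{\beta\in\gamma+stQ}
q^{|\beta|^2/2st}e^{2\pi\ii(\beta,\zeta)},\qquad
J(\tau,\zeta)=(-\ii\tau)^{(n-1)/2}e^{\pi\ii st(\zeta,\zeta)/\tau}.$$
Poisson summation (see \cite[Chapter 13]{Ka}) gives
\begin{equation}\label{poisson}
\theta_\gamma\Big({-\frac1\tau},\frac\zeta\tau\Big)
=\frac{J(\tau,\zeta)}{|P/stQ|^{1/2}}\sum_{\gamma'\in P/stQ}
e^{-2\pi\ii(\gamma,\gamma')/st}\,\theta_{\gamma'}(\tau,\zeta).
\end{equation}
Call a column vector $\varphi$ of linear combinations of the $\theta_\gamma$
{\em stable} if $\varphi(-1/\tau,\zeta/\tau)=J(\tau,\zeta)\,\mathbf S\,
\varphi(\tau,\zeta)$ for a constant matrix $\mathbf S$. Let
$$\vartheta_i(\tau,\zeta)=\sum_{\gamma\in P}\chi_i(\gamma)\,q^{|\gamma|^2/2st}
\sum_{w\in S_n}e^{2\pi\ii(w\gamma,\zeta)}.$$
The next lemma is a form of the known modular invariance of minimal models
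\cite{FKW}.

\begin{lemma}\label{stable}
The vector $(\vartheta_1,\dots,\vartheta_k)$ is stable.
\end{lemma}

\begin{proof}
For $\lambda\in P/sQ$ and $\mu\in P/tQ$, let
$$A_{\lambda,\mu}=\sum_{u,w\in S_n}\epsilon(uw)\,\theta_{tu\lambda-sw\mu},$$
so that $\vartheta_i=A_{\lambda^{(i)},\mu^{(i)}}$. This expression is
anti-invariant in $\lambda$ and in $\mu$. Hence it is either zero or, up to sign,
equal to some $A_{\lambda',\mu'}$ with
$(\lambda',\mu')\in\mathcal{A}_s\times\mathcal{A}_t$. It is unchanged by the
rotation \eqref{rot}, because $u\omega-w\omega\in Q$. By Lemma \ref{table}, each
$A_{\lambda,\mu}$ is thus $0$ or some $\pm\vartheta_i$.

The homomorphism $P/sQ\times P/tQ\to P/stQ$,
$(\lambda',\mu')\mapsto t\lambda'-s\mu'$, is onto, and its kernel has order $n$.
So the sum in \eqref{poisson} is $1/n$ times a sum over $(\lambda',\mu')$. For
$\gamma=t\lambda-s\mu$ the exponential in that sum is
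$$\mathcal K(\lambda,\mu;\lambda',\mu')=\exp\Big({-2\pi\ii}\big(\tfrac ts(\lambda,\lambda')
+\tfrac st(\mu,\mu')-(\lambda,\mu')-(\mu,\lambda')\big)\Big).$$
Since $S_n$ acts trivially on $P/Q$, we have
$\mathcal K(u\lambda,w\mu;u\lambda',w\mu')=\mathcal K(\lambda,\mu;\lambda',\mu')$.
It follows that
$$A_{\lambda,\mu}\Big({-\frac1\tau},\frac\zeta\tau\Big)
=\frac{J(\tau,\zeta)}{n|P/stQ|^{1/2}}\sum_{\lambda',\mu'}
\mathcal K(\lambda,\mu;\lambda',\mu')\,A_{\lambda',\mu'}(\tau,\zeta).\qedhere$$
\end{proof}

The following lemma takes the place of Abel's formula for the Wronskian.

\begin{lemma}\label{valence}
Let $(\varphi_1,\dots,\varphi_h)$ be stable. Suppose that the exponents of $q$ in
$\varphi_i$ lie in $\nu_i+\Z_{\geq0}$, with $\nu_i\in\mathbb{Q}$, and put
$e=24\sum_i\nu_i$. Let $F_d$ be the component of total degree $d$ in the Taylor
expansion of
$$F=\det\big(\varphi_i(\tau,\zeta_j)\big)_{1\leq i,j\leq h}$$
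at $\zeta_1=\dots=\zeta_h=0$. If $d$ is the least degree with $F_d\not\equiv0$,
then
$$2d+h(n-1)\geq e.$$
If equality holds, $F_d/\eta^e$ does not depend on $\tau$.
\end{lemma}

\begin{proof}
Fix $\zeta_1,\dots,\zeta_h$ such that $g(\tau)=F_d/\eta^e$ is not identically
zero. The function $g$ is holomorphic on $\mathbb{H}$ and is a power series in
$q$. Comparing the terms of lowest degree in the transformation law of $F$, and
using $\eta(-1/\tau)=(-\ii\tau)^{1/2}\eta(\tau)$, we get
$$g(-1/\tau)=C(-\ii\tau)^{\nu}g(\tau),\qquad \nu=d+\tfrac12h(n-1)-\tfrac12e,$$
for a constant $C$. Applying this twice gives $C^2=1$. So for a sufficiently
divisible $N>0$, $g^N$ is a non-zero holomorphic modular form of weight $N\nu$ on
$SL(2,\Z)$. Hence $\nu\geq0$, and $g$ is constant if $\nu=0$.
\end{proof}

\section{Two ``strange formulas''}

The number $E$ arises both from the norms of the $\xi_i$ and from $H(T)$. The
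first formula below extends the sum of conformal weights computed in
\cite[Section 5]{Mi}. For related averages over a single alcove, see \cite{TW}.

\begin{lemma}\label{strange1}
We have $\displaystyle\sum_{i=1}^k\frac{|\xi_i|^2}{2st}=\frac{E}{24}$.
\end{lemma}

\begin{proof}
For $v\in\h$ we have $|v|^2=\frac1{2n}\sum_{l,l'}(v_l-v_{l'})^2$. So the mean of
$|\xi|^2$ over $\Xi$ is half the mean of $\sum_lx_l^2$ over $\Xi'$. By Lemma
\ref{table} we may compute the latter by choosing the two sequences in
\eqref{chain} uniformly and independently.

There are $\binom{i-1}{l-1}\binom{s-1-i}{n-1-l}$ sequences with $i_l=i$. The identity
$$\sum_{i=1}^{s-1}\binom{i-1+p}{l-1+p}\binom{s-1-i}{n-1-l}=\binom{s-1+p}{n-1+p},
\qquad p=0,1,2,$$
shows that $i_l$ has mean $ls/n$ and that $i_l(i_l+1)$ has mean
$l(l+1)s(s+1)/(n(n+1))$. So $i_l$ has variance
$$\frac{l(n-l)\,s(s-n)}{n^2(n+1)}.$$
The same holds for $j_l$ with $t$ in place of $s$, and so $ti_l-sj_l$ has mean
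zero. Using $\sum_ll(n-l)=n(n^2-1)/6$, we find
\begin{align*}
\frac1k\sum_i|\xi_i|^2
&=\frac12\cdot\frac{t^2s(s-n)+s^2t(t-n)}{n^2(n+1)}\cdot\frac{n(n^2-1)}6\\
&=\frac{st(n-1)\big(2st-n(s+t)\big)}{12n}.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{strange2}
We have $H(1)=k$ and $H'(1)=D$.
\end{lemma}

\begin{proof}
Put $a=s-n$, $b=t-n$ and $m=n-1$. The first claim follows from
$\sum_{i=0}^a\binom{i+m-1}{m-1}=\binom{a+m}{m}$.

For the second, take logarithmic derivatives at $T=1$ in \eqref{H}. The factor
$[n]$ gives $m/2$, and $\qb{b+m}{m}$ gives $bm/2$. The $i$-th term of the sum has
value $\binom{i+m-1}{m-1}$ and logarithmic derivative $i(b+n/2)$. With these
values as weights, the mean of $i$ over $0\leq i\leq a$ is $am/n$. Thus
$$\frac{H'(1)}{k}=\frac{bm}2+\frac{am}{n}\Big(b+\frac n2\Big)-\frac m2
=\frac{(n-1)\big(2st-n(s+t)-n\big)}{2n}=\frac Dk.\qedhere$$
\end{proof}

\section{Interpolation on the Kac table}

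The goal of this section is the following result.

\begin{theorem}\label{hilb}
The Hilbert series of the Kac table is $H_\Xi(T)=H(T)$.
\end{theorem}

We will lift $\Xi'$ to a set of lattice paths whose graded ring is a complete
intersection. Inside that ring we identify the subring belonging to $\Xi'$ as the
degree zero cohomology of a complex.

Two earlier ideas enter. The polynomials $p_l$ below are deformed Newton sums, and
$df=0$ is the quasi-invariance condition of Sergeev and Veselov \cite{SV}. See
\cite{BCES} and \cite{ER} for the commutative algebra of such sums, including sums
in three families of variables. The sizes $s-n$ and $t-n$ of the auxiliary families
were suggested by the description of $\mathcal{W}_n(s,t)$ as a double truncation of
$\mathcal{W}_\infty$ \cite{Pr}, \cite{AP}. We use no results from these papers.

\subsection{The complexes}

Let $a,b,m$ be non-negative integers with $a+m<s$. For $0\leq j\leq\min(a,b)$, let
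$\mathcal S^j$ be the ring of polynomials in four families of variables
$$y_1,\dots,y_{a-j};\qquad z_1,\dots,z_{b-j};\qquad x_1,\dots,x_m;\qquad
w_1,\dots,w_j$$
which are symmetric in each family. Write $Y,Z,X,W\in\mathcal S^j$ for the
products of the variables in the four families, an empty product being $1$. Put
$$p_l=t\sum_iy_i^l-s\sum_iz_i^l+(t-s)\Big(\sum_ix_i^l+\sum_iw_i^l\Big).$$
The polynomials which are antisymmetric in the $w_i$ and symmetric in each of the
other families form a free $\mathcal S^j$-module of rank one. Let
$K^j=K^j(a,b,m)$ be its quotient by the submodule of multiples of
$p_1,p_2,\dots$. In particular $K^0=\mathcal S^0/(p_1,p_2,\dots)$ is a graded
ring. We put $K^j=0$ for all other $j$, and also when one of $a,b,m$ is negative.

\begin{lemma}\label{ci}
\begin{itemize}
\item[(i)] The Hilbert series of $K^0$ is $[a+b+m]!/([a]!\,[b]!\,[m]!)$.
\item[(ii)] Suppose $(a,b,m)\neq(0,0,0)$. Let $U$ be the product of some of
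$X,Y,Z,W$, and let $U'$ be the product of the others. Then the kernel of
multiplication by $U$ on $K^j$ is $U'K^j$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $(a,b,m)\neq(0,0,0)$. Call the variables $u_1,\dots,u_N$, where
$N=a+b+m-j\geq1$, and write $p_l=\sum_ic_iu_i^l$. A non-empty sum of the $c_i$ has
the form $\alpha t-\beta s$ with $0\leq\alpha\leq a+m<s$ and
$(\alpha,\beta)\neq(0,0)$. By coprimality it is not zero. Grouping equal
coordinates and using a Vandermonde determinant, we see that $p_1,\dots,p_N$ have
no common zero except the origin. So they form a regular sequence in the
polynomial ring $\mathcal S^j$.

For $l\geq N$ we have
$$\sum_{i=0}^N(-1)^ie_i(u_1,\dots,u_N)\,p_{l-i}=0,\qquad
\text{where } p_0=\sum_ic_i\neq0.$$
The relations with $l>N$ show that $p_1,\dots,p_N$ generate the ideal
$(p_1,p_2,\dots)$, and this gives (i). The relation with $l=N$ shows that the same
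ideal equals $(p_1,\dots,p_{N-1},UU')$. These $N$ generators again form a regular
sequence, so $U$ is not a zero divisor modulo $p_1,\dots,p_{N-1}$. This gives (ii).
\end{proof}

Suppose $j<\min(a,b)$, and write $y=y_{a-j}$ and $z=z_{b-j}$. For a polynomial $g$
in the variables of $\mathcal S^j$ and $1\leq l\leq j+1$, let $g|_l$ be obtained by
the simultaneous substitution
$$y\mapsto w_l,\qquad z\mapsto w_l,\qquad
(w_1,\dots,w_j)\mapsto(w_1,\dots,\widehat{w_l},\dots,w_{j+1}).$$
For $\kappa>0$ define
\begin{align*}
df&=\sum_{l=1}^{j+1}(-1)^{l-1}\big((s\partial_y+t\partial_z)f\big)\big|_l,\\
\delta_\kappa f&=\sum_{l=1}^{j+1}(-1)^{l-1}
\big((sy\partial_y+tz\partial_z+\kappa)f\big)\big|_l .
\end{align*}
The results are antisymmetric in $w_1,\dots,w_{j+1}$. The substitution sends each
$p_i$ to $p_i$, and $(s\partial_y+t\partial_z)p_i$ vanishes on $y=z$. So $d$ and
$\delta_\kappa$ induce maps $K^j\to K^{j+1}$, homogeneous of degrees $-1$ and $0$.
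They commute with multiplication by symmetric polynomials in the $x_i$.

Both maps square to zero. Indeed, the operators acting on two different pairs
$(y,z)$ commute, and $f$ is unchanged when the two pairs are exchanged. So the
terms of the double sum cancel in pairs.

The product rule gives
\begin{equation}\label{twist}
\begin{aligned}
d(Yf)&=Y\delta_sf, & d(YZWf)&=YZW\delta_{s+t}f,\\
\delta_\kappa(YWf)&=YW\delta_{\kappa+s}f,\qquad &
\delta_\kappa(ZWf)&=ZW\delta_{\kappa+t}f.
\end{aligned}
\end{equation}
On each right side, the products $Y,Z,W$ are those of $\mathcal S^{j+1}$. The
subspaces $XK$, $YK$ and $ZK$ are preserved by $d$ and $\delta_\kappa$. Setting
one variable to zero gives isomorphisms
\begin{equation}\label{quot}
\begin{gathered}
K/XK=K(a,b,m-1),\qquad K/YK=K(a-1,b,m),\\ K/ZK=K(a,b-1,m),
\end{gathered}
\end{equation}
compatible with $d$ and $\delta_\kappa$. Similarly,
$f\mapsto f|_{w_{j+1}=0}/(w_1\cdots w_j)$ gives an isomorphism of vector spaces
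\begin{equation}\label{rho}
\rho:\ K^{j+1}/WK^{j+1}\longrightarrow K^j(a-1,b-1,m).
\end{equation}
We consider the three complexes
$$C(a,b,m)=(K,d),\qquad L_\kappa(a,b,m)=(K,\delta_\kappa),\qquad
M_\kappa(a,b,m)=L_\kappa/XZWL_\kappa,$$
the last one only for $a\geq1$.

\subsection{Their cohomology}

We say that such a complex is {\em pure with series} $G(T)$ if its cohomology
vanishes for $j>0$ and its $H^0$ has Hilbert series $G(T)$. An extension of pure
complexes is pure, and the series add. For $j=0$, the elements $Y,Z,X,W$ have
degrees $a,b,m,0$. We put $\qb{i}{-1}=0$.

\begin{proposition}\label{twisted}
For every $\kappa>0$, the complexes $L_\kappa(a,b,m)$ and $M_\kappa(a,b,m)$ are
pure, with respective series
$$T^{ab}\qb{a+m}{m}\qb{b+m}{m}\qquad\text{and}\qquad
T^{ab}\qb{a+m-1}{m-1}\qb{b+m}{m}.$$
\end{proposition}

\begin{proof}
We use induction on $a+b+m$, for all $\kappa>0$ at once. If $a=0$, then
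$L_\kappa=K^0$ and Lemma \ref{ci}(i) applies. Let $a\geq1$.

We treat $M=M_\kappa(a,b,m)$ first. If $b=0$, then $M=K^0(a,0,m-1)$ and Lemma
\ref{ci}(i) applies again. Let $b\geq1$. By \eqref{twist}, $M$ has the subcomplexes
$$ZWM\ \subset\ ZWM+YWM\ \subset\ M.$$
We identify the three successive quotients.

\smallskip
{\em First quotient.} Multiplication by $ZW$ is a map of complexes from
$L_{\kappa+t}$ onto $ZWM$. If $ZWf=XZWg$, then $f-Xg\in XYK$ by Lemma
\ref{ci}(ii). So the kernel of the map is $XK$. By \eqref{quot},
$ZWM\cong L_{\kappa+t}(a,b,m-1)$. This is pure and contributes
$$T^b\cdot T^{ab}\qb{a+m-1}{m-1}\qb{b+m-1}{m-1}.$$

{\em Second quotient.} This is the image of the map
$L_{\kappa+s}\to L_\kappa/ZWL_\kappa$ given by multiplication by $YW$. By Lemma
\ref{ci}(ii), $YWf\in ZWK$ if and only if $Yf\in ZK+XYZK=ZK$. This says that $Y$
kills the image of $f$ in $K(a,b-1,m)$. By Lemma \ref{ci}(ii) for $(a,b-1,m)$, it
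is equivalent to that image lying in $XZW\,K(a,b-1,m)$. So the second quotient is
isomorphic to $M_{\kappa+s}(a,b-1,m)$. It is pure and contributes
$$T^a\cdot T^{a(b-1)}\qb{a+m-1}{m-1}\qb{b+m-1}{m}.$$

{\em Third quotient.} This is $\bar K=K/(YWK+ZWK)$, and we claim that it has no
cohomology at all. Let $B^j=W\bar K^j$, so that $B^0=\bar K^0$. Consider the maps
$$K^j(a-1,b-1,m)\xrightarrow{\ W\ }B^j\xrightarrow{\ \delta_\kappa\ }
\bar K^{j+1}/B^{j+1}\xrightarrow{\ \rho\ }K^j(a-1,b-1,m).$$
The first is well defined and onto, because its source is $K^j/(YK^j+ZK^j)$. The
last is the isomorphism \eqref{rho}. When we set $w_{j+1}=0$ in
$\delta_\kappa(Wg)$, only the term $l=j+1$ survives, and it equals
$$(-1)^j\kappa\,w_1\cdots w_j\,g|_{y=z=0}.$$
So the composite is multiplication by $(-1)^j\kappa\neq0$, and the middle map is
an isomorphism for every $j$. Therefore
$\bar K^{j+1}=B^{j+1}\oplus\delta_\kappa B^j$, and $\delta_\kappa$ is injective on
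each $B^j$. This proves the claim.

\smallskip
Hence $M$ is pure. Its series is as stated, because
$$\qb{b+m-1}{m}+T^b\qb{b+m-1}{m-1}=\qb{b+m}{m}.$$

Now consider $L_\kappa$. By \eqref{twist}, \eqref{quot} and Lemma \ref{ci}(ii),
multiplication by $XZW$ gives an exact sequence
$$0\to L_{\kappa+t}(a-1,b,m)\to L_\kappa(a,b,m)\to M_\kappa(a,b,m)\to0.$$
So $L_\kappa$ is pure, with series
$$T^{ab}\qb{b+m}{m}\left(T^m\qb{a+m-1}{m}+\qb{a+m-1}{m-1}\right)
=T^{ab}\qb{b+m}{m}\qb{a+m}{m}.\qedhere$$
\end{proof}

\begin{proposition}\label{untwisted}
The complex $C(a,b,m)$ is pure, with series
\begin{equation}\label{cseries}
\qb{b+m}{m}\left(1+\sum_{i=1}^aT^{\,i(b+1)}\qb{i+m-1}{m-1}\right).
\end{equation}
Moreover, $H^0(C(a,b,m))$ is the image of $\C[x_1,\dots,x_m]^{S_m}$ in $K^0$.
\end{proposition}

\begin{proof}
For $a=0$ the first claim is Lemma \ref{ci}(i). For $a\geq1$, by \eqref{twist},
\eqref{quot} and Lemma \ref{ci}(ii), multiplication by $Y$ gives an exact sequence
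$$0\to M_s(a,b,m)\to C(a,b,m)\to C(a-1,b,m)\to0.$$
The first claim follows from Proposition \ref{twisted} by induction on $a$.

Symmetric polynomials in the $x_i$ are clearly cocycles. We prove the converse by
induction on $m$. For $m=0$ the series \eqref{cseries} is $1$, so $H^0=\C$. Let
$m\geq1$, and let $f\in K^0$ be a homogeneous cocycle. Its image in $C(a,b,m-1)$
is a symmetric polynomial in $x_1,\dots,x_{m-1}$. So we can write
$$f=g+Xf_1$$
with $g\in\C[x_1,\dots,x_m]^{S_m}$ and $f_1\in K^0$ both homogeneous. Then
$X\,df_1=0$, so $df_1\in YZWK^1$ by Lemma \ref{ci}(ii).

By \eqref{twist}, \eqref{quot} and Lemma \ref{ci}(ii), the subcomplex $YZWK$ of
$C(a,b,m)$ is isomorphic to $L_{s+t}(a,b,m-1)$. Its $H^1$ vanishes by Proposition
\ref{twisted}. Hence $df_1=df_2$ for some $f_2\in YZWK^0$, homogeneous of the same
degree as $f_1$. As $Xf_2=0$, we get
$$f=g+X(f_1-f_2),$$
where $f_1-f_2$ is a cocycle of degree $\deg f-m$. Induction on $\deg f$ finishes
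the proof.
\end{proof}

\subsection{Proof of Theorem \ref{hilb}}

Take $a=s-n$, $b=t-n$ and $m=n-1$, so that $a+m=s-1$ and $b+m=t-1$. Consider the
paths from $(\frac12,\frac12)$ to $(s-\frac12,t-\frac12)$ consisting of $a$ steps
$(1,0)$, $b$ steps $(0,1)$ and $m$ steps $(1,1)$. Let $\ell(i,j)=ti-sj$. To a path
we attach a point of $\operatorname{Spec}\mathcal S^0$: the $y_i$, $z_i$ and $x_i$
are the values of $\ell$ at the midpoints of the horizontal, vertical and diagonal
steps, respectively.

Two possible midpoints of steps of the same type differ by an integer vector whose
first coordinate has absolute value less than $s$. So $\ell$ is injective on the
possible midpoints of each type, and different paths give different points. We
obtain a set $\Omega$ of $(a+b+m)!/(a!\,b!\,m!)$ points.

Use the notation $u_i,c_i$ from the proof of Lemma \ref{ci}. Along the step
corresponding to $u_i$, the function $\ell$ goes from $u_i-c_i/2$ to $u_i+c_i/2$.
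So for each $l\geq1$ the sum
$$\sum_i\Big((u_i+c_i/2)^{l+1}-(u_i-c_i/2)^{l+1}\Big)$$
telescopes, and takes the same value at all points of $\Omega$. Its top-degree
component is $(l+1)p_l$. Hence $(p_1,p_2,\dots)\subset\gr I(\Omega)$. By Lemma
\ref{ci}(i) both ideals have codimension $|\Omega|$, so they are equal.

Let $\mathcal R=\C[x_1,\dots,x_m]^{S_m}=\C[\h]^{S_{n-1}}$, and let $\mathcal J$ be
the kernel of $\mathcal R\to K^0$. The midpoints of the diagonal steps of a path
are integer points $(i_l,j_l)$ as in \eqref{chain}. So an element of $\mathcal R$
which vanishes on $\Xi'$ also vanishes on $\Omega$, and its top-degree component
is zero in $K^0$. That is,
$$\gr I(\Xi')\subset\mathcal J.$$
By Proposition \ref{untwisted}, $\mathcal R/\mathcal J$ has Hilbert series
\eqref{cseries}, which equals $[n]H(T)$. Its dimension is thus $nk=|\Xi'|$.
Therefore $\gr I(\Xi')=\mathcal J$, and
$$H_{\Xi'}(T)=[n]\,H(T).$$

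Finally, $\mathcal R$ is a free graded $\C[\h]^{S_n}$-module with basis
$1,v_n,\dots,v_n^{n-1}$. By Lemma \ref{table}, $v_n$ takes $n$ distinct values on
the points of $\Xi'$ above any point of $\Xi$. So $\sum_{i<n}g_iv_n^i$, with
$g_i\in\C[\h]^{S_n}$, vanishes on $\Xi'$ exactly when every $g_i$ vanishes on
$\Xi$. This gives $H_{\Xi'}(T)=[n]H_\Xi(T)$, and the theorem follows. \qed

\begin{remark}
As $m\to\infty$, the expression \eqref{cseries} tends to the Hilbert series of the
algebra of deformed Newton sums for generic parameter \cite{SV}. For $s=n$ it
reduces to one term, and $H(T)=\qb{t-1}{n-1}/[n]$ is a rational Catalan
polynomial. For that boundary case, compare the conjectural description of Zhu's
$C_2$-algebra in \cite{XY}.
\end{remark}

\section{The main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Let $F=\det(\vartheta_i(\tau,\zeta_j))$. By Lemmas \ref{lowest}, \ref{stable}
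and \ref{strange1}, we may apply Lemma \ref{valence} with $h=k$ and $e=E$. Since
$E=2D+k(n-1)$, we find that $F_d=0$ for $d<D$ and that $F_D/\eta^E$ does not
depend on $\tau$.

For a symmetric polynomial $f$ we have
$$f\Big(\frac{\partial_\zeta}{2\pi\ii}\Big)\vartheta_i\Big|_{\zeta=0}
=n!\,\Theta_i[f].$$
So for $d=\sum_j\deg f_j$,
$$\det\big(\Theta_i[f_j]\big)=\frac1{(n!)^k}\,
f_1\Big(\frac{\partial_{\zeta_1}}{2\pi\ii}\Big)\cdots
f_k\Big(\frac{\partial_{\zeta_k}}{2\pi\ii}\Big)F_d.$$
This is zero if $d<D$, and it is a constant multiple of $\eta^E$ if $d=D$. By
Lemmas \ref{lowest} and \ref{strange1}, its coefficient of $q^{E/24}$ is
$V_{\mathbf f}(\xi_1,\dots,\xi_k)$. In view of \eqref{det}, this proves (i).

(ii) Combine Lemma \ref{basis}, Theorem \ref{hilb} and Lemma \ref{strange2}.

(iii) Let $\phi_1,\phi_2,\dots$ be a homogeneous basis of $\mathbb{R}[\h]^{S_n}$
which is orthonormal for $\langle f,g\rangle=(f(\partial)g)(0)$. The reproducing
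kernel of this inner product is
$$\frac1{n!}\sum_{w\in S_n}e^{(w\xi,\gamma)}=\sum_l\phi_l(\xi)\phi_l(\gamma).$$
The polynomial \eqref{canon} is $D!$ times the component of degree $D$ in
$(\gamma_1,\dots,\gamma_k)$ of $\det\big(\sum_we^{(w\xi_j,\gamma_i)}\big)$. The
Cauchy--Binet formula therefore gives
$$V(\gamma_1,\dots,\gamma_k)=D!\,(n!)^k\sum_{\mathbf f}
V_{\mathbf f}(\xi_1,\dots,\xi_k)\,V_{\mathbf f}(\gamma_1,\dots,\gamma_k).$$
The sum is finite. It runs over the tuples
$\mathbf f=(\phi_{l_1},\dots,\phi_{l_k})$ with $l_1<\dots<l_k$ and total degree
$D$. So \eqref{denom} follows from (i) by linearity.

The number $V(\xi_1,\dots,\xi_k)$ is a positive multiple of a sum of squares of
real numbers. Expanding the monomials of (ii) in the basis $\phi_l$ shows that at
least one of these numbers is not zero.
\end{proof}

\begin{remark}
Taking the lowest non-zero Taylor term of a determinant of exponentials, as in
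\eqref{canon}, is the idea behind the least interpolation of de Boor and Ron
\cite{BR}.
\end{remark}

\section{Factorization by parity: two $\mathcal{W}_3$ examples}\label{sec:ex}

The map $v\mapsto-v$ acts on $\Xi$ and corresponds to conjugation of modules. It
splits the denominator formula in two. Let $I^+\subset\{1,\dots,k\}$ contain one
index from each orbit of this involution. Let $I^-\subset I^+$ consist of the
indices which are not fixed, and put $k^\pm=|I^\pm|$.

Take $f_1,\dots,f_k$ as in Theorem \ref{main}(ii). Those of even degree form a
basis of the even functions on $\Xi$, and those of odd degree form a basis of the
odd functions. Let $J^+$ and $J^-$ be the corresponding sets of indices, and put
$D^\pm=\sum_{j\in J^\pm}\deg f_j$.

\begin{corollary}\label{parity}
For either sign with $k^\pm>0$,
$$\det\big(\Theta_i[f_j]\big)_{i\in I^\pm,\,j\in J^\pm}
=\det\big(f_j(\xi_i)\big)_{i\in I^\pm,\,j\in J^\pm}\cdot
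\eta(\tau)^{2D^\pm+(n-1)k^\pm},$$
and the constant on the right is not zero.
\end{corollary}

\begin{proof}
The constant is non-zero by the basis property just stated. If $k^-=0$ there is
nothing more to prove, so let $k^->0$.

Let $w_0$ be the order-reversing permutation. If $\xi_{i'}$ lies in the orbit of
$-\xi_i$, then $\vartheta_{i'}=A_{-w_0\lambda^{(i)},-w_0\mu^{(i)}}$, and so
$\vartheta_{i'}(\tau,\zeta)=\vartheta_i(\tau,-\zeta)$. Hence the functions
$\vartheta_i(\tau,\zeta)\pm\vartheta_i(\tau,-\zeta)$, $i\in I^\pm$, form a stable
vector. Let $F^\pm$ be its determinant as in Lemma \ref{valence}, and put
$E^\pm=24\sum_{i\in I^\pm}|\xi_i|^2/2st$.

Applying the operators $f_j(\partial_{\zeta_j}/2\pi\ii)$, $j\in J^\pm$, to
$F^\pm_{D^\pm}$ gives a non-zero multiple of the determinant on the left. That
determinant has the stated constant as its coefficient of $q^{E^\pm/24}$. So the
lowest degree $d^\pm$ occurring in $F^\pm$ is at most $D^\pm$, and Lemma
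\ref{valence} gives
$$E^\pm\leq2d^\pm+(n-1)k^\pm\leq2D^\pm+(n-1)k^\pm.$$
Adding over the two signs, both ends become $E$. So all these inequalities are
equalities, and the last part of Lemma \ref{valence} applies.
\end{proof}

Consider first $(n,s,t)=(3,4,5)$, the three-state Potts model. Here $k=6$, $E=52$ and
$$H(T)=1+T^2+T^3+T^4+T^5+T^6.$$
Up to adding a constant to all coordinates, the points of $\Xi$ are
$$(0,1,2),\quad(0,3,6),\quad(0,1,3),\quad(0,2,3),\quad(0,1,7),\quad(0,6,7).$$
We may take $\mathbf f=(1,e_2,e_2^2,e_2^3,e_3,e_2e_3)$, and the two factors are
$\eta^{32}$ and $\eta^{20}$. The odd factor is a multiple of the Wronskian of the
two series $\Theta_i[e_3]$ belonging to $(0,1,3)$ and $(0,1,7)$. These are
$$\tfrac{20}{27}\,q^{7/60}(1+44q+\cdots)\qquad\text{and}\qquad
\tfrac{520}{27}\,q^{43/60}(1+\tfrac72q+\cdots).$$
Their Wronskian is a multiple of $q^{5/6}(1-20q+\cdots)$, as it should be.

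Next let $(n,s,t)=(3,4,7)$. Here $k=15$ and $E=230$. The even and odd degrees
given by $H(T)$ are
$$0,2,4,6,6,8,8,10,12\qquad\text{and}\qquad3,5,7,9,9,11,$$
so the two factors are $\eta^{130}$ and $\eta^{100}$. The nine distinct series
$\Theta_i[1]$ have weight $1$. Their leading exponents are the numbers $r/84$ with
$$r=3,\ 7,\ 19,\ 27,\ 31,\ 63,\ 75,\ 91,\ 139,$$
which add up to $130/24$. Their Wronskian therefore has order $130/24$ at infinity
and weight $9+72=81$, whereas $\eta^{130}$ has weight $65$. So it is not a
multiple of a power of $\eta$, and the insertions involving $e_3$ are necessary.

\section{Conclusion and future work}

\begin{itemize}
\item[(i)] Theorem \ref{main} extends the two-parameter family of denominator
formulas in \cite{Mi} to a three-parameter family, with one formula for each
$\mathcal{W}_n$ minimal model. It also shows that $D$ is the least total degree
for which the determinant \eqref{det} can be non-zero.
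\item[(ii)] Theorem \ref{hilb} determines the degrees of the monomials $f_j$, but
not the monomials themselves. A uniform choice would give a more economical
formula than \eqref{canon}. We have also not addressed the question, raised in
\cite{Mi}, of which of these identities are specializations of Macdonald's.
\item[(iii)] Lemma \ref{valence} has an analogue for any root lattice, but our
proof of Theorem \ref{hilb} is specific to type $A$. We do not know whether the
bound given by that lemma is attained for the minimal models of types $D$ and $E$.
\end{itemize}

\end{document}
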